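# Conflict-Minimal ABox Abduction under Repair Semantics: From Counting to Undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** ABox abduction asks which facts must be added to a knowledge base so that it entails an observation. If the knowledge base is inconsistent, one reasons under repair semantics and prefers hypotheses that add few conflicts. Haak, Koopmann, Mahmood and Turhan classified the complexity of this task except for one case: verifying, in $\mathcal{EL}_\bot$ under Brave semantics, that a hypothesis adds the least possible number of conflicts. We show that this problem is $\mathrm{coNP}^{\mathrm{PP}}$-complete. We then remove their assumption that hypotheses contain no fresh individuals, and classify all their $\mathcal{EL}_\bot$ problems in that setting. Deciding whether some Brave-hypothesis adds no conflict becomes 2ExpTime-complete. Deciding whether one adds at most one conflict is undecidable, as are the verification problem above and the existence of signature-restricted or non-trivial AR-hypotheses. These lower bounds hold for fixed TBoxes.

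## 1 Introduction

An abduction problem consists of background knowledge and an observation that does not follow from it. A solution, or *hypothesis*, is additional knowledge that makes the observation follow. In ABox abduction, the background is a description logic knowledge base (KB) and hypotheses are sets of facts. When the data is contradictory, classical entailment can be replaced by entailment from some maximal consistent subset of the data (*Brave* semantics) or from all of them (*AR* semantics). A hypothesis can then be judged by the *conflicts*, that is, the minimal inconsistent sets of facts, that it adds.

**Example 1.** An ontology about servers contains the axioms

$$\begin{aligned}&\mathit{Backup}\sqcap \mathit{Primary}\sqsubseteq\bot, && \mathit{Backup}\sqcap\mathit{Outage}\sqsubseteq\mathit{Failover},\\ &\mathit{Failover}\sqcap\mathit{Primary}\sqsubseteq\bot, && \mathit{Failover}\sqcap\mathit{Idle}\sqsubseteq\bot.\end{aligned}$$

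The logs report $\mathit{Backup}(s)$, $\mathit{Primary}(s)$ and $\mathit{Idle}(s)$, and we observe $\mathit{Failover}(s)$. Assuming the observation itself adds two conflicts. Assuming $\mathit{Outage}(s)$ adds only one, because its clash with $\mathit{Primary}(s)$ contains a conflict that was already present. No Brave-hypothesis adds fewer.

Du et al. [6] considered hypotheses that add no conflicts, now called *conflict-confining*. Haak et al. [7] also minimise the added conflicts by inclusion ($\subseteq_c$) and by number ($\le_c$), and give a complexity classification for DL-Lite and $\mathcal{EL}_\bot$. Its one open case is verification of $\le_c$-minimal Brave-hypotheses in $\mathcal{EL}_\bot$, which they place between $\Pi_2^p$ and PSpace. Their follow-up [8] studies combinations of the other criteria. Counting minimal supports is known to be #P-hard in $\mathcal{EL}$ [3, 16], but here the count must also be minimised over all hypotheses.

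Both [7] and [8] forbid hypotheses to mention fresh individuals. For consistent KBs, signature-restricted abduction with fresh individuals is ExpTime-complete in $\mathcal{EL}_\bot$ [10]. It is suggested in [8] that this classical complexity would also dominate under repair semantics, since there are only exponentially many repairs.

We settle the open case and show that this expectation fails. With fresh individuals, one problem after another moves beyond ExpTime, and three are undecidable. Table 1 gives the resulting classification.

| Problem | Brave | AR | Brave, fresh individuals | AR, fresh individuals |
|---|---|---|---|---|
| *Existence* | | | | |
| general | P | coNP | P | coNP |
| signature | NP | $\Sigma_2^p$ | ExpTime | $\Sigma_1^0$ (T13) |
| conflict-confining | $\Sigma_2^p$ (T8) | coNP | 2ExpTime (T9) | coNP |
| non-trivial | NP | $\Sigma_2^p$ | P | $\Sigma_1^0$ (T13) |
| *Verification* | | | | |
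| general, $\le$-minimal | NP | coNP | NP | coNP |
| $\subseteq$-minimal | DP | $\Pi_2^p$ | DP | $\Pi_2^p$ |
| $\subseteq_c$-minimal | $\Pi_2^p$ (T8) | coNP | 2ExpTime (T9) | coNP |
| $\le_c$-minimal | $\mathrm{coNP}^{\mathrm{PP}}$ (T7) | coNP | $\Pi_1^0$ (T12) | coNP |
| conflict-confining | DP | coNP | DP | coNP |

**Table 1.** Completeness results for $\mathcal{EL}_\bot$ in combined complexity. Entries with a theorem number are shown here to hold already for a fixed TBox. The first two columns, apart from Theorem 7, are due to [7]. The unnumbered entries of the last two columns are Proposition 14.

## 2 Preliminaries

We follow [2] for description logics. We write $\mathrm{coNP}^{\mathrm{PP}}$ for the complements of problems in $\mathrm{NP}^{\mathrm{PP}}=\mathrm{NP}^{\#\mathrm P}$. The classes $\Sigma_1^0$ and $\Pi_1^0$ consist of the recursively enumerable sets and their complements.

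### 2.1 The Description Logic $\mathcal{EL}_\bot$

Concepts are built from concept names, $\top$ and $\bot$ using $C\sqcap D$ and $\exists r.C$. A TBox $\mathcal T$ is a finite set of axioms $C\sqsubseteq D$. An ABox is a finite set of assertions $A(x)$ and $r(x,y)$, with $A$ a concept name and $r$ a role name. We call $x$ the *subject* of these assertions, and view role assertions as edges. For a set $\Sigma$ of concept and role names, a *$\Sigma$-ABox* uses no other concept or role names. Consistency and entailment of assertions are decidable in polynomial time.

Our reductions use *rule TBoxes*. Their axioms have the form $C\sqsubseteq A$ or $C\sqsubseteq\bot$, where $C$ mentions at least one name. An ABox *derives* $C(x)$ if $C$ holds at $x$ after the ABox has been closed under the axioms of the first form. The ABox is inconsistent iff it derives $C(x)$ for some $x$ and some axiom $C\sqsubseteq\bot$. Otherwise it entails exactly the assertions it derives. Whether $C(x)$ is derived depends only on assertions whose subject is reachable from $x$.

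A rule TBox is *$\Sigma$-guarded* if every left-hand side mentions a name outside $\Sigma$. Then no axiom applies to a $\Sigma$-ABox.

We borrow a notation from propositional dynamic logic. Let $\rho$ be a regular expression over role names and tests $[C]$, built with $;$, $\cup$ and ${}^*$. Take a finite automaton for $\rho$ and a new concept name $X_q\notin\Sigma$ for each state $q$. Add the axioms

- $D\sqsubseteq X_q$ for every final state $q$,
- $\exists r.X_{q'}\sqsubseteq X_q$ for every transition $(q,r,q')$, and
- $C\sqcap X_{q'}\sqsubseteq X_q$ for every transition $(q,[C],q')$.

We write $\langle\rho\rangle D$ for the name of the initial state, and include these axioms whenever we use it. An ABox that does not assert the new names derives $\langle\rho\rangle D$ at $x$ iff some walk from $x$ matches $\rho$ and ends where $D$ is derived. The axioms are $\Sigma$-guarded if $D$ mentions a name outside $\Sigma$.

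### 2.2 Repair Semantics

Let $\mathcal K=\langle\mathcal T,\mathcal A\rangle$ be a KB. A *repair* is a maximal consistent subset of $\mathcal A$, and a *conflict* is a minimal inconsistent subset. We write $\mathcal K\models_{\mathrm{Brave}}\alpha$ if some repair entails $\alpha$ [4], or equivalently if some consistent subset of $\mathcal A$ does. We write $\mathcal K\models_{\mathrm{AR}}\alpha$ if every repair entails $\alpha$ [14].

## 3 ABox Abduction and the Cost of a Hypothesis

The next two definitions are those of [7], extended by the option of fresh individuals.

**Definition 2.** Let $\mathcal S\in\{\mathrm{Brave},\mathrm{AR}\}$. An *$\mathcal S$-abduction problem* consists of an inconsistent KB $\mathcal K=\langle\mathcal T,\mathcal A\rangle$ and a concept assertion $\alpha$ with $\mathcal K\not\models_{\mathcal S}\alpha$. An *$\mathcal S$-hypothesis* is an ABox $\mathcal H$ with $\langle\mathcal T,\mathcal A\cup\mathcal H\rangle\models_{\mathcal S}\alpha$. *Without fresh individuals*, it may use only the individuals of $\mathcal K$ and $\alpha$. *With fresh individuals*, it may use any.

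We use the same terms for auxiliary KBs that do not meet the conditions on $\mathcal K$. Assertions whose concept or role name occurs in neither $\mathcal T$ nor $\alpha$ have no effect, and we ignore them.

Let $\mathrm{New}(\mathcal H)$ be the set of conflicts of $\mathcal A\cup\mathcal H$ that are not contained in $\mathcal A$. We call $|\mathrm{New}(\mathcal H)|$ the *cost* of $\mathcal H$. The remaining conflicts of $\mathcal A\cup\mathcal H$ are exactly those of $\mathcal A$.

**Definition 3.** A hypothesis $\mathcal H$ is

1. *conflict-confining* if its cost is 0;
2. *$\le_c$-minimal* if no hypothesis has smaller cost;
3. *$\subseteq_c$-minimal* if no hypothesis $\mathcal H'$ has $\mathrm{New}(\mathcal H')\subsetneq\mathrm{New}(\mathcal H)$;
4. *$\le$-minimal* (*$\subseteq$-minimal*) if no hypothesis has fewer assertions (is a proper subset);
5. *non-trivial* if $\alpha\notin\mathcal H$, and *$\Sigma$-restricted* if it is a $\Sigma$-ABox.

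In [7], signatures also list the admitted individuals. With fresh individuals they restrict only concept and role names, as in [10]. The *existence problem* asks whether there is a hypothesis of a given kind. The *verification problem* asks whether a given ABox is one.

**Observation 4.** If $\mathcal H'\subseteq\mathcal H$, then $\mathrm{New}(\mathcal H')\subseteq\mathrm{New}(\mathcal H)$. Moreover, $\mathcal H$ has cost 0 iff $\mathcal R\cup(\mathcal H\setminus\mathcal A)$ is consistent for every consistent $\mathcal R\subseteq\mathcal A$.

### 3.1 The Trivial Hypothesis as a Threshold

A lower bound for conflict-minimality must control all hypotheses, including those that assert intermediate concepts directly. Haak et al. [7] do this for conflict-confinement by letting old conflicts absorb unwanted new ones. Signatures are also simulated in [11], for a different notion of conflict. We extend the idea of [7] to arbitrary thresholds, role assertions and fresh individuals, with a TBox that is independent of the data.

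**Lemma 5.** *Let $\mathcal T$ be $\Sigma$-guarded, and let $O\notin\Sigma$ be a concept name of $\mathcal T$ that occurs on no left-hand side. There is a TBox $\mathcal T'$ with the following property.*

*Let $\mathcal A$ be an ABox over the names of $\mathcal T$ that mentions $a$, is not a $\Sigma$-ABox, and does not derive $O(a)$. From $\mathcal A$, $a$ and a binary number $k\ge1$, one can compute in polynomial time an ABox $\mathcal A'\supseteq\mathcal A$ such that $\langle\mathcal T',\mathcal A'\rangle$ and $O(a)$ form a Brave-abduction problem. With fresh individuals admitted, this problem satisfies:*

1. *$\{O(a)\}$ is a hypothesis of cost exactly $k$.*
2. *A $\Sigma$-ABox is a hypothesis over $\langle\mathcal T',\mathcal A'\rangle$ iff it is one over $\langle\mathcal T,\mathcal A\rangle$, and it has the same new conflicts over both.*
3. *Every hypothesis of cost below $k$ contains a $\Sigma$-restricted hypothesis.*

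*Proof sketch.* We add a graph with exactly $k$ source-to-sink paths, each visiting all individuals of $\mathcal A$. A complete path clashes with any assertion outside $\Sigma$ that can be reached from it. For assertions of $\mathcal A$, these conflicts are old. A new assertion outside $\Sigma$ creates one new conflict per path. The full proof is in Appendix A. ∎

**Corollary 6.** *Let $\mu\in\mathbb N\cup\{\infty\}$ be the least cost of a $\Sigma$-restricted Brave-hypothesis for $O(a)$ over $\langle\mathcal T,\mathcal A\rangle$, with fresh individuals. Over $\langle\mathcal T',\mathcal A'\rangle$ the following hold.*

1. *$\{O(a)\}$ is $\le_c$-minimal iff $\mu\ge k$.*
2. *For $k=1$, we have $\mu=0$ iff a conflict-confining hypothesis exists, iff $\{O(a)\}$ is not $\subseteq_c$-minimal.*

*Both statements also hold without fresh individuals if $\mu$ is attained using only individuals of $\mathcal A$.*

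*Proof.* By Lemma 5(2, 3) and Observation 4, a hypothesis of cost below $k$ exists iff $\mu<k$. Now apply Lemma 5(1). ∎

## 4 The Case without Fresh Individuals

We begin with the case left open in [7].

**Theorem 7.** *Verification of $\le_c$-minimal Brave-hypotheses in $\mathcal{EL}_\bot$ is $\mathrm{coNP}^{\mathrm{PP}}$-complete. Hardness holds for a fixed TBox and the candidate $\{\alpha\}$.*

*Proof sketch.* For membership, guess a competing hypothesis and compare costs with a #P oracle. For hardness, the ABox stores a circuit $\mathcal C(\bar y,\bar z)$ and both truth values of every input in $\bar z$. A hypothesis must supply an assignment $\theta$ to $\bar y$. Gates are evaluated only when both arguments have values, so the new conflicts correspond bijectively to the assignments $\eta$ with $\mathcal C(\theta,\eta)=1$. Corollary 6 then yields a reduction from the complement of E-Majsat. The full proof is in Appendix B. ∎

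By Toda's theorem [17], the problem is hard for every level of the polynomial hierarchy. The same construction with $k=1$ shows that two bounds of [7] hold in data complexity.

**Theorem 8.** *There is a fixed TBox for which existence of conflict-confining Brave-hypotheses is $\Sigma_2^p$-complete and verification of $\subseteq_c$-minimal Brave-hypotheses is $\Pi_2^p$-complete.*

## 5 The Case with Fresh Individuals

A hypothesis may now be arbitrarily large. A conflict-confining one must be consistent with exponentially many repairs at once, and each repair can check a different property of it. This costs a second exponential.

**Theorem 9.** *With fresh individuals, existence of conflict-confining Brave-hypotheses and verification of $\subseteq_c$-minimal Brave-hypotheses are 2ExpTime-complete. Hardness holds for a fixed TBox.*

*Proof sketch.* For membership, we identify fresh individuals that have the same type relative to every consistent subset of the ABox. This extends the use of types in [10] and leaves doubly exponentially many individuals. For hardness, the hypothesis describes an accepting computation tree of an alternating machine with exponential space. Each repair selects tape addresses and becomes inconsistent with the hypothesis if the tree is wrong at those addresses. The full proof is in Appendix C.1. ∎

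Distributing the check of one computation over many automata goes back to Kozen [12]. A related 2ExpTime lower bound for a fixed finite algebra is due to Kozik [13].

Allowing a single new conflict changes the problem again. If two derivations of $\bot$ must yield the same conflict, then the facts used by one must include those used by the other. Such inclusions can force two paths to visit the same individuals in compatible orders, which suffices to express Post's correspondence problem.

**Fact 10.** *There are disjoint finite alphabets $I,\Delta$ and homomorphisms $g,h\colon I^*\to\Delta^*$ such that the following set is $\Sigma_1^0$-complete:*

$$\mathrm{Sol}=\{w\in\Delta^+\mid g(u)=w\,h(u)\text{ for some }u\in I^*\}.$$

This is the standard reduction to the modified Post correspondence problem [9, Chapter 8], applied to a fixed universal machine. Only the first pair $(\#,\#q_0v\#)$ depends on the machine's input $v$, and a solution needs that pair only once. One takes $w=q_0v\#$.

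Let $\Sigma_0=\{t,b,M\}\cup\{L_\gamma\mid\gamma\in I\cup\Delta\}$, where $t$ and $b$ are role names. For $w=w_1\cdots w_n\in\Delta^+$, let $c_0=a$ and

$$\mathcal A_w=\{b(c_{j-1},c_j),\,L_{w_j}(c_j)\mid 1\le j\le n\}\cup\{\mathit{Mid}(c_n),\mathit{End}(e)\}.$$

**Lemma 11.** *There is a $\Sigma_0$-guarded TBox $\mathcal T_0$ without $\bot$, with concept names $P,Q\notin\Sigma_0$, such that the following hold for all $w\in\Delta^+$.*

1. *If $w\in\mathrm{Sol}$, there is a $\Sigma_0$-ABox $\mathcal H$ such that $\mathcal A_w\cup\mathcal H$ derives $P(a)$, but no proper subset of $\mathcal A_w\cup\mathcal H$ derives $P(a)$ or $Q(a)$.*
2. *Suppose a $\Sigma_0$-ABox $\mathcal H$ is inclusion-minimal such that $\mathcal A_w\cup\mathcal H$ derives $P(a)$, and there is no $\mathcal H'\subsetneq\mathcal H$ such that $\mathcal A_w\cup\mathcal H'$ derives $Q(a)$. Then $w\in\mathrm{Sol}$.*

*Moreover, $t$ and $b$ are the only role names of $\mathcal T_0$, no right-hand side is $\mathit{Mid}$ or $\mathit{End}$, and $\mathcal A_w$ derives neither $P(a)$ nor $Q(a)$.*

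*Proof sketch.* The concept $P$ asks for a $t$-walk and a $b$-walk that spell the two sides of a solution, with the indices interspersed. All their inner individuals must carry the marker $M$. The concept $Q$ may collect markers while switching between the walks. If the walks order the indices or the letters differently, some switch skips a marker. The full proof is in Appendix C.2. ∎

**Theorem 12.** *With fresh individuals, verification of $\le_c$-minimal Brave-hypotheses is $\Pi_1^0$-complete. Hardness holds for a fixed TBox and the candidate $\{\alpha\}$, even when this candidate has cost 2. In particular, existence of a Brave-hypothesis of cost at most 1 is undecidable.*

*Proof.* For membership, check that the candidate is a hypothesis, and enumerate all ABoxes in search of a cheaper one.

For hardness, let

$$\mathcal T=\mathcal T_0\cup\{P\sqsubseteq O,\ P\sqcap Z\sqsubseteq\bot,\ Q\sqcap Z\sqcap E\sqsubseteq\bot\},\qquad \mathcal A=\mathcal A_w\cup\{Z(a),E(a)\}.$$

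The ABox $\mathcal A$ is consistent and does not derive $O(a)$. By Corollary 6 with $\Sigma=\Sigma_0$ and $k=2$, it suffices to show that $\mu\le1$ iff $w\in\mathrm{Sol}$.

If $w\in\mathrm{Sol}$, take $\mathcal H$ from Lemma 11(1). The set $\mathcal A_w\cup\mathcal H$ is consistent and entails $O(a)$. The only conflict of $\mathcal A\cup\mathcal H$ is $\mathcal A_w\cup\mathcal H\cup\{Z(a)\}$.

Conversely, let $\mathcal H$ be a $\Sigma_0$-restricted hypothesis of cost at most 1. By Observation 4, we may assume that $\mathcal H$ is minimal such that $\mathcal A_w\cup\mathcal H$ derives $P(a)$. The set $\mathcal A_w\cup\mathcal H\cup\{Z(a)\}$ contains a conflict. This conflict lacks $E(a)$, so it derives $P(a)$ and therefore contains $\mathcal H$.

If $\mathcal A_w\cup\mathcal H'$ derived $Q(a)$ for some $\mathcal H'\subsetneq\mathcal H$, then $\mathcal A\cup\mathcal H'$ would contain a second conflict. Both conflicts would be new, since $\mathcal A$ is consistent. Hence Lemma 11(2) applies. ∎

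Under AR semantics, the same lemma gives undecidability without any counting.

**Theorem 13.** *With fresh individuals, the existence problems for signature-restricted and for non-trivial AR-hypotheses are $\Sigma_1^0$-complete. Hardness holds for a fixed TBox and signature.*

*Proof sketch.* One repair forces the hypothesis to derive $P(a)$. A subset that derives $Q(a)$ but not $P(a)$ extends to a repair that misses the observation. A similar mechanism excludes assertions outside $\Sigma_0$. The full proof is in Appendix C.3. ∎

The remaining entries of Table 1 need only known techniques. Items 1 and 2 below were anticipated in [8] and [7], respectively.

**Proposition 14.** *With fresh individuals:*

1. *Existence of signature-restricted Brave-hypotheses is ExpTime-complete.*
2. *Existence of non-trivial Brave-hypotheses is P-complete.*
3. *The other problems in Table 1 not covered by Theorems 9, 12 and 13 have the same complexity as without fresh individuals.*

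## 6 Conclusion and Outlook

Theorem 7 completes the classification of [7], and Section 5 gives the corresponding classification for $\mathcal{EL}_\bot$ with fresh individuals. The restriction to known individuals turns out to be necessary for decidability of three problems. For Brave semantics the boundary is exact: hypotheses of cost 0 can be found in doubly exponential time, while the existence of hypotheses of cost at most 1 is undecidable.

We have not determined the data complexity of the unnumbered entries of Table 1. Our undecidability proofs also rely on recursive axioms, so it is natural to ask what happens for acyclic TBoxes.

## A Full Proofs for Section 3

*Proof of Lemma 5.* Take new concept names $\mathit{Bad},\mathit{Src},\mathit{Snk}$ and a new role name $s$. Obtain $\mathcal T'$ by adding to $\mathcal T$:

- $D\sqsubseteq\mathit{Bad}$ for every concept name $D\notin\Sigma$ of $\mathcal T$;
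- $\exists r.\top\sqsubseteq\mathit{Bad}$ for every role name $r\notin\Sigma$ of $\mathcal T$;
- $\exists r.\mathit{Bad}\sqsubseteq\mathit{Bad}$ for every role name $r$ of $\mathcal T$, and for $r=s$;
- $\exists s.\mathit{Snk}\sqsubseteq\mathit{Snk}$ and $\mathit{Src}\sqcap\mathit{Snk}\sqcap\mathit{Bad}\sqsubseteq\bot$.

We build an acyclic graph of $s$-edges. It starts with a simple path from $a$ through all individuals of $\mathcal A$ to a new individual $v_0$. For $0\le i<\lfloor\log_2k\rfloor$, add the edges $v_i\to v_{i+1}$ and $v_i\to v_i'\to v_{i+1}$, using new individuals. Finally, take a new individual $d$, and add $v_i\to d$ whenever $2^i$ occurs in the binary expansion of $k$. There are exactly $k$ paths from $a$ to $d$.

Let $\mathcal A'$ consist of $\mathcal A$, this graph, $\mathit{Src}(a)$ and $\mathit{Snk}(d)$. For a path $\pi$ from $a$ to $d$, let $\mathcal A_\pi$ consist of its edges, $\mathit{Src}(a)$ and $\mathit{Snk}(d)$.

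Call an assertion *forbidden* if its concept or role name belongs to $\mathcal T$ but not to $\Sigma$. Let $\mathcal H$ use only names of $\mathcal T$, and let $\mathcal B\subseteq\mathcal A'\cup\mathcal H$. We use three properties.

- **(a)** $\mathcal B$ is $\mathcal T'$-inconsistent iff it is $\mathcal T$-inconsistent, or it contains some $\mathcal A_\pi$ and derives $\mathit{Bad}(a)$.
- **(b)** If $\mathcal B$ derives $\mathit{Bad}(a)$, it contains a forbidden assertion. This follows from guardedness.
- **(c)** $\mathcal A_\pi\cup\{\gamma\}$ is inconsistent for every forbidden $\gamma$ whose subject occurs in $\mathcal A$.

The ABox $\mathcal A$ contains a forbidden assertion, so $\mathcal A'$ is inconsistent by (c). The added axioms derive no name of $\mathcal T$, so $\mathcal A'$ does not derive $O(a)$. We thus have a Brave-abduction problem.

*Item 1.* Since $O$ occurs on no left-hand side of $\mathcal T$, the set $\{O(a)\}$ is consistent and $O(a)$ belongs to no $\mathcal T$-conflict. By (a), every new conflict contains some $\mathcal A_\pi\cup\{O(a)\}$. By (a)–(c), these $k$ sets are conflicts.

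*Item 2.* Let $\mathcal H$ be a $\Sigma$-ABox. Only assertions over names of $\mathcal T$ help to derive $O(a)$, and for sets of such assertions the two notions of consistency agree. This gives the statement on hypotheses. It also shows that $\mathcal T$-conflicts are $\mathcal T'$-conflicts.

By (a) and (b), any other $\mathcal T'$-conflict contains some $\mathcal A_\pi$ and a forbidden assertion $\gamma$. We have $\gamma\in\mathcal A$, because $\mathcal H$ is a $\Sigma$-ABox. By (c) and minimality, the conflict equals $\mathcal A_\pi\cup\{\gamma\}$, so it is not new.

*Item 3.* Let $\mathcal H$ be any hypothesis of cost below $k$. Choose a minimal consistent $\mathcal B\subseteq\mathcal A'\cup\mathcal H$ entailing $O(a)$. It uses only names of $\mathcal T$, and all its subjects are reachable from $a$ within $\mathcal B$. The set $\mathcal H_0=\mathcal B\setminus\mathcal A\subseteq\mathcal H$ is a hypothesis of cost below $k$.

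Suppose $\mathcal H_0$ contains a forbidden assertion. Choose a forbidden $\beta\in\mathcal H_0$ and a path $F\subseteq\mathcal B$ from an individual of $\mathcal A$ to the subject of $\beta$, with $F$ as short as possible over all such choices. Every edge of $F$ ends outside the individuals of $\mathcal A$, and hence lies in $\mathcal H_0$. By the choice of $\beta$, none of these edges is forbidden.

For every $\pi$, the set $\mathcal A_\pi\cup F\cup\{\beta\}$ is inconsistent, so it contains a conflict. As $F\cup\{\beta\}\subseteq\mathcal B$ is consistent, (a) and (b) show that this conflict contains $\mathcal A_\pi$ and $\beta$. It is therefore new, and its $s$-edges determine $\pi$. So $\mathcal H_0$ has cost at least $k$, a contradiction. ∎

## B Full Proofs for Section 4

We use circuits of binary NAND gates, and treat their inputs and gates as individuals. A circuit $\mathcal C$ is stored as an ABox $\mathcal A_{\mathcal C}$ of $\mathit{left}$- and $\mathit{right}$-edges from each gate to its arguments. Let $\mathcal T_{\mathrm{circ}}$ consist of $V_0\sqcap V_1\sqsubseteq\bot$ and

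$$\exists\mathit{left}.V_i\sqcap\exists\mathit{right}.V_j\sqsubseteq V_{1-ij}\qquad(i,j\in\{0,1\}).$$

Suppose values are supplied only at inputs. By induction on the circuit, a gate receives a value iff all edges below it are present and all inputs below it have a value. If no input has two values, the value of the gate is unique and is the one the circuit computes.

*Proof of Theorems 7 and 8.* **Membership.** Whether a set is a new conflict can be checked in polynomial time, so cost is a #P function. To reject a candidate $\mathcal H$, first test with the oracle whether it fails to be a hypothesis. Otherwise guess an ABox $\mathcal H'$ over the names and individuals of the instance, together with a consistent subset of $\mathcal A\cup\mathcal H'$ entailing $\alpha$. Both have polynomial size. Two oracle calls check that $\mathcal H'$ is cheaper. The complement is thus in $\mathrm{NP}^{\mathrm{PP}}$. The upper bounds in Theorem 8 are from [7].

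**Hardness.** Let $\mathcal C(\bar y,\bar z)$ be a circuit with output gate $a$. We may assume that $\bar y$ and $\bar z$ are non-empty and that all other nodes lie below $a$. Let $\Sigma=\{Y_0,Y_1\}$ and

$$\begin{aligned}\mathcal T&=\mathcal T_{\mathrm{circ}}\cup\{\mathit{In}\sqcap Y_i\sqsubseteq V_i,\ V_i\sqsubseteq O\mid i\in\{0,1\}\}\cup\{\mathit{Out}\sqcap V_1\sqsubseteq\bot\},\\ \mathcal A&=\mathcal A_{\mathcal C}\cup\{\mathit{In}(y)\mid y\in\bar y\}\cup\{V_0(z),V_1(z)\mid z\in\bar z\}\cup\{\mathit{Out}(a)\}.\end{aligned}$$

The conditions of Lemma 5 hold. In particular, $\mathcal A$ gives no value to $\bar y$, so it does not derive $O(a)$.

**Claim.** $\mu=\min_\theta|\{\eta\mid\mathcal C(\theta,\eta)=1\}|$, and this minimum is attained using only individuals of $\mathcal A$.

For an assignment $\theta$ to $\bar y$, let $\mathcal H_\theta=\{Y_{\theta(y)}(y)\mid y\in\bar y\}$. This is a hypothesis: omit $\mathit{Out}(a)$ and keep one value for each $z$. Every $\Sigma$-restricted hypothesis contains some $\mathcal H_\theta$, because a value for $a$ requires a value for every $y$. It remains to compute the cost of $\mathcal H_\theta$.

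A new conflict cannot contain an old conflict $\{V_0(z),V_1(z)\}$. A subset of $\mathcal A\cup\mathcal H_\theta$ with no such pair gives every node at most one value. It is therefore inconsistent iff it contains

$$\mathcal A_{\mathcal C}\cup\mathcal H_\theta\cup\{\mathit{In}(y)\mid y\in\bar y\}\cup\{V_{\eta(z)}(z)\mid z\in\bar z\}\cup\{\mathit{Out}(a)\}$$

for some $\eta$ with $\mathcal C(\theta,\eta)=1$. These sets are pairwise incomparable, so they are exactly the new conflicts. This proves the claim.

E-Majsat asks, for a formula $\varphi(\bar y,\bar z)$, whether there is a $\theta$ such that more than half of all $\eta$ satisfy $\varphi(\theta,\eta)$. It is $\mathrm{NP}^{\mathrm{PP}}$-complete [15]. Let $\mathcal C$ compute $\neg\varphi$, and put $k=2^{|\bar z|-1}$. The instance is positive iff $\mu<k$, so Corollary 6(1) proves Theorem 7. Also, $\exists\bar y\forall\bar z\,\varphi$ holds iff $\mu=0$, so Corollary 6(2) proves Theorem 8. ∎

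## C Full Proofs for Section 5

### C.1 Proof of Theorem 9

**Membership for existence.** We give an algorithm for arbitrary KBs. By adding tautologies, assume that all concept and role names of $\mathcal A$ and $\alpha$ occur in $\mathcal T$. Let $\mathcal R$ range over the consistent subsets of $\mathcal A$. By Observation 4, a conflict-confining Brave-hypothesis exists iff some ABox $\mathcal H$ satisfies

$$(*)\qquad \mathcal R\cup\mathcal H\text{ is consistent for every }\mathcal R,\text{ and entails }\alpha\text{ for some }\mathcal R.$$

A *type* is the set of subconcepts of $\mathcal T$ that hold at some element of some model of $\mathcal T$. The types can be listed in exponential time, by $\mathcal{ALC}$ satisfiability tests [2]. A *profile* maps each $\mathcal R$ to a type. There are at most doubly exponentially many profiles.

Let $U$ assign a profile $v_x$ to each individual $x$ of $\mathcal A$ and $\alpha$. Add one fresh individual $x$ for every profile, and denote that profile by $v_x$ as well. Say that

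- $A(x)$ *respects* $\mathcal R$ if $A\in v_x(\mathcal R)$, and
- $r(x,y)$ *respects* $\mathcal R$ if $C\in v_y(\mathcal R)$ implies $\exists r.C\in v_x(\mathcal R)$, for every subconcept $\exists r.C$ of $\mathcal T$.

Let $\mathcal H_U$ contain all assertions, over these individuals and the names of $\mathcal T$, that respect every $\mathcal R$.

**Claim.** If some $\mathcal H$ satisfies $(*)$, then so does some $\mathcal H_U$.

For each $\mathcal R$, fix a model $\mathcal I_{\mathcal R}$ of $\langle\mathcal T,\mathcal R\cup\mathcal H\rangle$. Give each individual the profile formed by its types in these models. This defines $U$. Sending each fresh individual of $\mathcal H$ to the individual for its profile is a homomorphism from $\mathcal H$ to $\mathcal H_U$ that fixes the individuals of $\mathcal A$ and $\alpha$. So $\mathcal R\cup\mathcal H_U$ entails $\alpha$ whenever $\mathcal R\cup\mathcal H$ does.

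For consistency, fix $\mathcal R$. The assertions of $\mathcal R$ hold in $\mathcal I_{\mathcal R}$, so all assertions of $\mathcal R\cup\mathcal H_U$ respect $\mathcal R$. For each individual $x$, take a separate model of $\mathcal T$ with an element of type $v_x(\mathcal R)$, and interpret $x$ as that element. Form the disjoint union and add the edges of $\mathcal R\cup\mathcal H_U$.

By induction on subconcepts, no element changes its type. Indeed, if an added edge $r(x,y)$ witnesses $\exists r.C$, then $C\in v_y(\mathcal R)$, so $\exists r.C$ already held at $x$. The result is a model of $\mathcal T$ and $\mathcal R\cup\mathcal H_U$, which proves the claim.

There are doubly exponentially many $U$, and each $\mathcal H_U$ has at most doubly exponential size. Testing $(*)$ for all of them takes doubly exponential time.

**Membership for verification.** A hypothesis $\mathcal H$ fails to be $\subseteq_c$-minimal iff there is $\mathcal H_0\subseteq\mathcal H$ such that $\mathrm{New}(\mathcal H_0)\subsetneq\mathrm{New}(\mathcal H)$ and $\alpha$ has a conflict-confining hypothesis $\mathcal H_1$ over $\langle\mathcal T,\mathcal A\cup\mathcal H_0\rangle$.

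If such sets exist, $\mathcal H_0\cup\mathcal H_1$ improves on $\mathcal H$. Conversely, suppose $\mathcal H'$ improves on $\mathcal H$. Every conflict of $\mathcal A\cup\mathcal H'$ then lies in $\mathcal A\cup(\mathcal H\cap\mathcal H')$, so we can take $\mathcal H_0=\mathcal H\cap\mathcal H'$ and $\mathcal H_1=\mathcal H'$. Exponentially many calls to the existence algorithm therefore suffice.

**Hardness.** Alternating exponential space equals 2ExpTime [5]. Fix an alternating machine for a 2ExpTime-complete language. On input $w$, it starts in state $q_0$ on cell 0 and stays within cells $0,\dots,2^m-1$, where $m\ge2$ is polynomial in $|w|$.

States are accepting, existential or universal, and a universal state has at least one transition for every symbol. A transition $\tau$ reads a symbol, writes a symbol, enters a state $q_\tau$ and moves by $d\in\{-1,1\}$. A *choice* for an existential state is a set consisting of one of its transitions. A choice for a universal state is the set of all its transitions that read a given symbol. The machine accepts iff it has a finite computation tree whose inner configurations each apply a choice and whose leaves are accepting.

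Let $\Sigma$ consist of role names $n$ and $p$, and a role name $r_\tau$ for every transition $\tau$.

*The ABox.* It contains $\mathit{Root}(a)$. For $1\le\ell\le m$ and $\varepsilon\in\{0,1\}$, it has a *bit individual* $c_{\ell,\varepsilon}$ of *position* $\ell$. All bit individuals are asserted to be in $\mathit{Bit}$, those of position 1 in $\mathit{First}$, and those of position $m$ in $\mathit{Last}$.

The ABox also stores a polynomial-size circuit as in Appendix B, with both values asserted at every input. An input assignment $\eta$ encodes three $m$-bit numbers $i,i',j$. The circuit computes the following *flags*.

| Individual | Flag | Condition |
|---|---|---|
| $c_{\ell,\varepsilon}$ | $\mathit{Eq}$ / $\mathit{Ne}$ | bit $\ell$ of $i$ is / is not $\varepsilon$ |
| $c_{\ell,\varepsilon}$ | $\mathit{Eq}'$ | bit $\ell$ of $i'$ is $\varepsilon$ |
| $c_{\ell,\varepsilon}$ | $\mathit{At}$ | $\ell=j$ |
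| $c_{\ell,\varepsilon}$ | $\mathit{Off}$ | $\ell\ne j+1$ |
| $a$ | $\mathit{Nz}$ | $i\ne0$ |
| $a$ | $\mathit{Jump}_d$ | $i'\ne i+d$ |
| $a$ | $\mathit{Diff}_\sigma$ | cell $i$ does not initially contain $\sigma$ |

For each flag $F$ of an individual $x$, the ABox has an $f_F$-edge from $x$ to the gate computing the condition. We abbreviate the concept $\exists f_F.V_1$ by $F$.

*The TBox.* Define

$$\begin{aligned}\mathrm{st}(C)&=[\exists p.C];n,\qquad \mathrm{tr}=\textstyle\bigcup_\tau r_\tau,\qquad \mathrm{any}=(n\cup\mathrm{tr})^*,\\ \mathrm{blk}(C)&=\mathrm{st}(\mathit{First}\sqcap C);\mathrm{st}(\mathit{Bit}\sqcap C)^*;\mathrm{st}(\mathit{Last}\sqcap C),\\ \mathrm{other}&=\mathrm{st}(\mathit{Bit})^*;\mathrm{st}(\mathit{Ne});\mathrm{st}(\mathit{Bit})^*;\mathrm{tr}.\end{aligned}$$

The TBox contains $\mathcal T_{\mathrm{circ}}$, the axiom $\mathit{Acc}_{q_0}\sqsubseteq O$, and $\exists p.\mathit{Bit}\sqsubseteq\mathit{Acc}_q$ for every accepting $q$. For every choice $\{\tau_1,\dots,\tau_l\}$ for a state $q$, it contains

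$$\langle\mathrm{blk}(\top)\rangle\big(\exists r_{\tau_1}.\mathit{Acc}_{q_{\tau_1}}\sqcap\dots\sqcap\exists r_{\tau_l}.\mathit{Acc}_{q_{\tau_l}}\big)\sqsubseteq\mathit{Acc}_q.$$

Finally, it contains $\mathit{Root}\sqcap\langle\rho\rangle\exists p.\mathit{Bit}\sqsubseteq\bot$ for each of these *error expressions* $\rho$:

- **(E1)** $\mathrm{any};\mathrm{st}(\mathit{At});[\exists p.\mathit{Off}]$.
- **(E2)** $[\mathit{Nz}];\mathrm{blk}(\mathit{Eq});\mathrm{tr}$.
- **(E3)** $[\mathit{Jump}_d];\mathrm{any};\mathrm{blk}(\mathit{Eq});r_\tau;\mathrm{blk}(\mathit{Eq}');\mathrm{tr}$, where $\tau$ moves by $d$.
- **(E4)** $[\mathit{Diff}_\sigma];\mathrm{other}^*;\mathrm{blk}(\mathit{Eq});r_\tau$, where $\tau$ reads $\sigma$.
- **(E5)** $\mathrm{any};\mathrm{blk}(\mathit{Eq});r_\tau;\mathrm{other}^*;\mathrm{blk}(\mathit{Eq});r_{\tau'}$, where $\tau'$ does not read the symbol that $\tau$ writes.

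This TBox is $\Sigma$-guarded and independent of $w$. The ABox has no $\Sigma$-assertions, so it does not derive $O(a)$. By Corollary 6(2), it suffices to prove the following.

**Claim.** The machine accepts $w$ iff $\mu=0$.

Let $\mathcal R_\eta$ be the ABox obtained by keeping only the input values given by $\eta$. It is consistent and derives exactly the flags that are true for $\eta$. Every consistent subset of the ABox is contained in some $\mathcal R_\eta$. Hence a $\Sigma$-ABox $\mathcal H$ has cost 0 iff, for all $\eta$, no walk from $a$ in $\mathcal R_\eta\cup\mathcal H$ matches an error expression and ends in $\exists p.\mathit{Bit}$.

(⇒) Take an accepting computation tree. Represent each configuration by an individual, using $a$ for the root and fresh individuals otherwise. For an inner configuration with individual $y_0$ and head address $\varepsilon_1\cdots\varepsilon_m$, take fresh $y_1,\dots,y_m$ and add

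$$p(y_{\ell-1},c_{\ell,\varepsilon_\ell}),\qquad n(y_{\ell-1},y_\ell)\qquad(1\le\ell\le m).$$

Call this a *block*. Add an $r_\tau$-edge from $y_m$ to the child reached by $\tau$. Give each leaf a $p$-edge to $c_{1,0}$. Together with any $\mathcal R_\eta$, the resulting ABox $\mathcal H$ derives $O(a)$.

Each individual has at most one $p$-edge, and the last individual of a block has none. So (E1) has no match. The expressions $\mathrm{blk}(\mathit{Eq})$ and $\mathrm{blk}(\mathit{Eq}')$ match exactly the blocks with addresses $i$ and $i'$, respectively. From the start of a block, $\mathrm{other}$ matches exactly a block with address different from $i$, followed by a transition. A match of (E2)–(E5) would therefore exhibit a wrong initial head position, head move or read symbol. So $\mathcal H$ has cost 0.

(⇐) Let $\mathcal H$ be a $\Sigma$-restricted hypothesis of cost 0. Unfold a derivation of $O(a)$ into a finite tree. Each inner vertex has a state, a walk matching $\mathrm{blk}(\top)$ with one chosen bit individual per step, a choice, and a child for each transition in that choice. Leaves have accepting states. Each branch gives a walk from $a$, on which every transition edge ends at an individual with a $p$-edge to a bit individual.

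By (E1), applied for every $j$, consecutive bit individuals in a block have consecutive positions. A block starts at position 1 and ends at position $m$, so it spells an address. By (E2), the first address is 0. By (E3), subsequent addresses follow the head moves.

A block whose address differs from $i$, together with its transition, matches $\mathrm{other}$. So (E4) and (E5), applied for every $i$, show that each transition reads the symbol last written to its cell on that branch, or the initial symbol if there is none. The tree is therefore an accepting computation tree. ∎

### C.2 Proof of Lemma 11

Let $\Gamma=I\cup\Delta$. We call $L_\gamma(x)$ a *label* of $x$ and $M(x)$ its *marker*. For $r\in\{t,b\}$ and a regular expression $\Lambda$ over $\Gamma$, let $r\{\Lambda\}$ result from replacing each letter $\gamma$ by $r;[L_\gamma\sqcap M]$. Put $\Lambda_g=(\bigcup_{i\in I}i\,g(i))^*$, and define $\Lambda_h$ likewise. For $X\in\{I,\Delta\}$, put

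$$\begin{aligned}\mathrm{lab}&=\textstyle\bigcup_{\gamma\in\Gamma}[L_\gamma],\qquad \mathrm{mark}_X=\bigcup_{\gamma\in X}[L_\gamma\sqcap M],\qquad \mathrm{skip}_X=\bigcup_{\gamma\in\Gamma\setminus X}[L_\gamma],\\ \mathrm{seg}_X&=\big(t;(\mathrm{skip}_X;t)^*\big)\cup\big(b;(\mathrm{skip}_X;b)^*\big),\\ \mathit{Cov}_X&=\langle\mathrm{seg}_X;(\mathrm{mark}_X;\mathrm{seg}_X)^*\rangle\mathit{End}.\end{aligned}$$

Thus $\mathit{Cov}_X$ asks for a walk to $\mathit{End}$ that changes role only at individuals labelled in $X$, and it uses the markers of just those inner individuals that are labelled in $X$. The TBox $\mathcal T_0$ consists of the axioms for the path concepts and

$$\begin{aligned}&\langle t\{\Lambda_g\};t\rangle\mathit{End}\ \sqcap\ \langle b\{\Delta^*\};[\mathit{Mid}];b\{\Lambda_h\};b\rangle\mathit{End}\ \sqsubseteq\ P,\\ &\langle(t;\mathrm{lab})^*;t\rangle\mathit{End}\ \sqcap\ \langle(b;\mathrm{lab})^*;b\rangle\mathit{End}\ \sqcap\ \langle b^*\rangle\mathit{Mid}\ \sqcap\ \mathit{Cov}_I\ \sqcap\ \mathit{Cov}_\Delta\ \sqsubseteq\ Q.\end{aligned}$$

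It is $\Sigma_0$-guarded. Both $P$ and $Q$ require a $t$-edge, and $\mathcal A_w$ has none. The other syntactic statements of the lemma are immediate.

*Item 1.* Let $g(u)=w\,h(u)$ with $u=i_1\cdots i_l$. Take one individual for each position of $u$ and one for each position of $g(u)$. The first $n$ positions of $g(u)$ are represented by $c_1,\dots,c_n$, and all other positions by fresh individuals. Give each individual its letter as label, and a marker. Join these individuals by a $t$-path and by a $b$-path from $a$ to $e$, in the respective orders

$$i_1\,g(i_1)\cdots i_l\,g(i_l)\qquad\text{and}\qquad w\ i_1\,h(i_1)\cdots i_l\,h(i_l).$$

Let $\mathcal H$ contain those of these assertions that are not in $\mathcal A_w$.

Then $\mathcal A_w\cup\mathcal H$ derives $P(a)$. The two paths are the only $t$-walk and the only $b$-walk from $a$ to $e$, so deriving $P(a)$ requires every assertion. For $Q(a)$, the first three conjuncts require every assertion other than the markers.

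Both paths visit the individuals labelled in $X$ in the same order. Each segment of a walk for $\mathit{Cov}_X$ therefore leads to the next such individual, or to $e$ after the last one. So $\mathit{Cov}_I$ and $\mathit{Cov}_\Delta$ together require all markers.

*Item 2.* By minimality, $\mathcal H$ is disjoint from $\mathcal A_w$. Let $\pi_t$ and $\pi_b$ be walks from $a$ to $e$ that witness $P(a)$. Every inner individual of these walks has a marker and a label. Choose one of its labels $\lambda(x)$ for each such $x$, setting $\lambda(c_j)=w_j$ for $1\le j\le n$.

A *probe* is a tuple $(\omega_t,\omega_b,\omega_I,\omega_\Delta)$ of walks from $a$ to $e$ in $\mathcal A_w\cup\mathcal H$ such that:

- $\lambda$ is defined on all their inner individuals;
- $\omega_t$ uses only $t$, and $\omega_b$ uses only $b$;
- for $X\in\{I,\Delta\}$, the walk $\omega_X$ has marked inner individuals, and changes role only at individuals $x$ with $\lambda(x)\in X$.

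A probe *uses* its edges, the labels $L_{\lambda(x)}(x)$ of its inner individuals, and the markers of the inner individuals $x$ of $\omega_X$ with $\lambda(x)\in X$. These assertions and $\mathcal A_w$ derive $Q(a)$. The assumption on $\mathcal H$ thus gives

$$(\dagger)\qquad\text{every probe uses every assertion of }\mathcal H.$$

*Step 1: labels and individuals.* Apply $(\dagger)$ to $(\pi_t,\pi_b,\pi_t,\pi_t)$. It follows that $\lambda(x)$ is the only label of $x$. All markers belong to $\mathcal H$, so every inner individual of $\pi_b$ is also one of $\pi_t$. The probe $(\pi_t,\pi_b,\pi_b,\pi_b)$ gives the converse inclusion.

*Step 2: $\pi_t$ is simple.* Let $\omega$ be a simple path from $a$ to $e$ made of edges of $\pi_t$. By $(\dagger)$ for $(\omega,\pi_b,\pi_b,\pi_b)$, all $t$-edges lie on $\omega$. Hence $\pi_t=\omega$.

*Step 3: $\pi_b$ is simple and begins with $c_0,\dots,c_n$.* Consider the last visit of $\pi_b$ to $\{c_0,\dots,c_n\}$, say at $c_j$. Shorten the part of $\pi_b$ from that visit onwards to a simple path $\omega'$. Let $\omega$ be $c_0,\dots,c_j$ followed by $\omega'$. By $(\dagger)$ for $(\pi_t,\omega,\pi_t,\pi_t)$, all $b$-edges of $\mathcal H$ lie on $\omega'$.

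If $j<n$, then $c_n$ has no outgoing $b$-edge. But $\pi_b$ visits $c_n$, the only instance of $\mathit{Mid}$, and continues to $e$. So $j=n$. All $b$-edges thus lie on the simple path $\omega$, and $\pi_b=\omega$.

*Step 4: the orders agree.* Let $X\in\{I,\Delta\}$, and let $x,y$ be inner individuals labelled in $X$, with $x$ before $y$ on $\pi_t$. Let $\omega_X$ follow $\pi_t$ up to $x$ and $\pi_b$ from there. Complete it to a probe with $\omega_t=\pi_t$, $\omega_b=\pi_b$, and $\pi_t$ as the remaining walk.

By $(\dagger)$, this probe uses $M(y)$, which only $\omega_X$ can do. Since $y$ is not on the part taken from $\pi_t$, it comes after $x$ on $\pi_b$.

By the definition of $P$ and Steps 1–3, the two paths spell words

$$i_1\,g(i_1)\cdots i_l\,g(i_l)\qquad\text{and}\qquad w\ i_1'\,h(i_1')\cdots i_{l'}'\,h(i_{l'}')$$

on the same set of individuals, each visited once. By Step 4, these words have the same projection $u$ to $I$ and the same projection to $\Delta$. Hence $g(u)=w\,h(u)$. ∎

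### C.3 Proof of Theorem 13

Membership follows by enumerating ABoxes. For hardness, let $\mathcal T$ extend $\mathcal T_0$ by

$$\begin{gathered}G\sqsubseteq O,\qquad B\sqcap P\sqsubseteq O,\\ B\sqcap G\sqsubseteq\bot,\qquad B\sqcap Z\sqsubseteq\bot,\qquad B\sqcap Y\sqsubseteq\bot,\\ Z\sqcap P\sqsubseteq\bot,\qquad G\sqcap Z\sqcap Q\sqsubseteq\bot,\\ Y\sqcap\exists s_1.\mathit{Mid}\sqsubseteq\bot,\qquad Y\sqcap\exists s_2.\mathit{End}\sqsubseteq\bot,\\ G\sqcap Y\sqcap\exists s_1.\top\sqcap\exists s_2.\top\sqcap\mathit{Bad}\sqsubseteq\bot,\\ \exists t.\mathit{Bad}\sqsubseteq\mathit{Bad},\qquad\exists b.\mathit{Bad}\sqsubseteq\mathit{Bad},\end{gathered}$$

and by $D\sqsubseteq\mathit{Bad}$ for every concept name $D\notin\Sigma_0$ of $\mathcal T_0$. Let

$$\mathcal A=\mathcal A_w\cup\{G(a),B(a),Z(a),Y(a),s_1(a,c_n),s_2(a,e)\}.$$

This ABox is inconsistent. A repair containing $B(a)$ lacks $G(a)$ and does not derive $P(a)$, so it does not entail $O(a)$. We thus have an AR-abduction problem for $O(a)$. Every $\Sigma_0$-restricted hypothesis is non-trivial, so the next two claims prove both lower bounds.

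**Claim.** If $w\in\mathrm{Sol}$, there is a $\Sigma_0$-restricted AR-hypothesis.

Take $\mathcal H$ from Lemma 11(1), and let $\mathcal R$ be a repair of $\mathcal A\cup\mathcal H$. If $G(a)\in\mathcal R$, then $\mathcal R$ entails $O(a)$. Otherwise, adding $G(a)$ violates one of the three $\bot$-axioms that mention $G$.

- It cannot be the axiom with $Q$. In that case $\mathcal R$ would contain $Z(a)$ and derive $Q(a)$. By Lemma 11(1) it would also derive $P(a)$, and so be inconsistent.
- It cannot be the axiom with $\mathit{Bad}$. In that case $\mathcal R$ would contain $Y(a)$ and both $s_i$-edges, and hence neither $\mathit{Mid}(c_n)$ nor $\mathit{End}(e)$. By guardedness of $\mathcal T_0$, it would not derive $\mathit{Bad}(a)$.

So $B(a)\in\mathcal R$, and $\mathcal R$ contains none of $G(a)$, $Z(a)$, $Y(a)$. Every $\bot$-axiom mentions one of $G,Z,Y$. By maximality, $\mathcal A_w\cup\mathcal H\subseteq\mathcal R$. Hence $\mathcal R$ derives $P(a)$ and $O(a)$.

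**Claim.** If there is a non-trivial AR-hypothesis $\mathcal H$, then $w\in\mathrm{Sol}$.

Call a consistent subset of $\mathcal A\cup\mathcal H$ *blocking* if adding $G(a)$ makes it inconsistent, and so does adding $B(a)$. There is no blocking set. A repair extending one would contain none of $G(a)$, $B(a)$, $O(a)$, and so would not entail $O(a)$.

A repair containing $B(a)$ lacks $G(a)$, so it must derive $P(a)$. Choose a minimal $\mathcal H_0\subseteq\mathcal H$ such that $\mathcal A_w\cup\mathcal H_0$ derives $P(a)$. It is disjoint from $\mathcal A_w$ and uses only names of $\mathcal T_0$. All its subjects are reachable from $a$ in $\mathcal A_w\cup\mathcal H_0$.

Suppose $D(x)\in\mathcal H_0$ with $D\notin\Sigma_0$. Let $F$ be a path of $t$- and $b$-edges from $a$ to $x$, and consider

$$F\cup\{D(x),Y(a),s_1(a,c_n),s_2(a,e)\}.$$

This set is consistent, because $D(x)$ is neither $\mathit{Mid}(c_n)$ nor $\mathit{End}(e)$, and these assertions cannot be derived by an axiom. It derives $\mathit{Bad}(a)$, so it is blocking, which is impossible. Hence $\mathcal H_0$ is a $\Sigma_0$-ABox.

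Suppose $\mathcal A_w\cup\mathcal H'$ derives $Q(a)$ for some $\mathcal H'\subsetneq\mathcal H_0$. By minimality it does not derive $P(a)$. Then $\mathcal A_w\cup\mathcal H'\cup\{Z(a)\}$ is consistent and blocking, which is again impossible. Lemma 11(2) now gives $w\in\mathrm{Sol}$. ∎

### C.4 Proof of Proposition 14

Let $\alpha=O(a)$. In both reductions below, we make the KB inconsistent by adding the axiom $D_0\sqsubseteq\bot$ and taking the ABox $\{D_0(a)\}$, for a new name $D_0$.

*Item 1.* A $\Sigma$-restricted Brave-hypothesis exists iff, for some $\mathcal R\subseteq\mathcal A$, there is a $\Sigma$-ABox $\mathcal H$ such that $\mathcal R\cup\mathcal H$ is consistent and entails $\alpha$. For each $\mathcal R$, this is classical signature-based abduction, which is in ExpTime [10].

For hardness, it is ExpTime-hard to decide, given an $\mathcal{EL}_\bot$ TBox $\mathcal T$, a signature $\Sigma$ and a concept name $O$, whether some consistent $\Sigma$-ABox entails $O(x)$ for one of its individuals $x$ [1]. Instances with $\mathcal T\models\top\sqsubseteq O$ are solvable in polynomial time. All others become equivalent Brave-abduction problems after adding the inconsistency.

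*Item 2.* A non-trivial hypothesis exists iff $\mathcal T$ has an axiom $C\sqsubseteq D$ such that $C$ is satisfiable with respect to $\mathcal T$, and $O$ is a top-level conjunct of $D$ but not of $C$.

Given such an axiom, write $C$ as a tree-shaped ABox with root $a$ and otherwise fresh individuals. This is a non-trivial hypothesis. Conversely, let $\mathcal H$ be a non-trivial hypothesis, and take a consistent subset of $\mathcal A\cup\mathcal H$ entailing $\alpha$. It does not contain $\alpha$, since $\alpha\notin\mathcal H$ and $\mathcal K\not\models_{\mathrm{Brave}}\alpha$. In the chase of this subset, the axiom that first produces $O(a)$ has the required form.

The condition can be tested in polynomial time. For hardness, reduce from the P-complete satisfiability problem for a concept name $C$ with respect to an $\mathcal{EL}_\bot$ TBox, by adding $C\sqcap C'\sqsubseteq O$ for new names $C'$ and $O$.

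*Item 3.* We use the arguments on the trivial hypothesis from [7, Section 3.1], which do not depend on the admitted individuals. A Brave-hypothesis exists iff $\{\alpha\}$ is consistent, and then $\{\alpha\}$ is one.

If $\{\alpha\}$ has cost 0, it belongs to every repair of $\mathcal A\cup\{\alpha\}$ and is an AR-hypothesis. Otherwise, some consistent $\mathcal R\subseteq\mathcal A$ is inconsistent with $\alpha$. For any $\mathcal H$, a repair of $\mathcal A\cup\mathcal H$ extending $\mathcal R$ then fails to entail $\alpha$, so there is no AR-hypothesis.

Consequently, fresh individuals do not affect general existence or conflict-confining AR existence. A hypothesis is $\le$-minimal iff it is a singleton. An AR-hypothesis is $\subseteq_c$-minimal, or $\le_c$-minimal, iff it is conflict-confining. All remaining verification problems thus depend only on the candidate and its subsets, and the algorithms and reductions of [7] apply unchanged. ∎
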